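\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{op}{Open Problem}[section]

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title[Higher spectral gaps with convex potentials]{Higher spectral gaps of 1-D Robin Schr\"odinger operators with convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that among convex potentials on an interval, the constants minimize the gap $\lambda_n-\lambda_1$ for every $n$. The result holds for Dirichlet, Neumann, and all positive Robin boundary conditions, and for $n\geq 3$ it fails at every negative Robin parameter. This extends theorems of Lavine and of Andrews, Clutterbuck, and Hauer from the second eigenvalue to the whole spectrum. We obtain the same conclusion for the Dirichlet $p$-Laplacian, where the case $n=2$ is a recent theorem of Chen and Hauer. The other Dirichlet gaps $\lambda_n-\lambda_m$ are not minimized by constants, but we show that a convex potential leaves each of them at least one third of its size.
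\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\textbf{Introduction}}

Let $V$ be a continuous real function on $[0,L]$ and let $\alpha\in(-\infty,\infty]$. The eigenvalues of
\begin{equation}
\label{eq:Prob}
\begin{cases}
-u''+Vu=\lambda u \quad \text{on } (0,L),\\
u'(0)=\alpha u(0) ~\text{ and }~ u'(L)=-\alpha u(L)
\end{cases}
\end{equation}
are simple, and we list them as
\[\lambda_1(V,\alpha)<\lambda_2(V,\alpha)<\lambda_3(V,\alpha)<\dots.\]
The value $\alpha=0$ gives Neumann conditions, and $\alpha=\infty$ stands for the Dirichlet conditions $u(0)=u(L)=0$. We study the excitation energies
\[\Lambda_n(V,\alpha)=\lambda_n(V,\alpha)-\lambda_1(V,\alpha),\qquad n\geq 2.\]

Lavine \cite{Lav} proved in 1994 that among convex potentials, the fundamental gap $\Lambda_2$ is smallest for the constants when $\alpha=0$ or $\alpha=\infty$. Andrews, Clutterbuck, and Hauer \cite[Theorem 1.4]{ACH} extended this to $\alpha\geq -1/L$. Their work leaves open whether a convex potential can bring one of the higher levels closer to the ground state. Our main result answers this question for all $n\geq3$ and all $\alpha$.

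\begin{theorem}
\label{thm:Main}
Let $n\geq 2$. If $V$ is convex then
\[\Lambda_n(V,\alpha)\geq \Lambda_n(0,\alpha),\quad \text{for each } \alpha\in[0,\infty],\]
and equality holds only for constant $V$. On the other hand, for each $n\geq 3$ and each $\alpha<0$ there is a convex $V$ with $\Lambda_n(V,\alpha)<\Lambda_n(0,\alpha)$.
\end{theorem}

\noindent In the Dirichlet and Neumann cases the sharp bounds read, respectively,
\[\lambda_n-\lambda_1\geq (n^2-1)\frac{\pi^2}{L^2}\qquad\text{and}\qquad \lambda_n-\lambda_1\geq (n-1)^2\frac{\pi^2}{L^2}.\]
Since the theorem covers every level, it also shows that for $\alpha\geq0$ and each $t>0$ the normalized heat trace $\sum_n e^{-t(\lambda_n-\lambda_1)}$ is largest when the convex potential is constant.

Ashbaugh and Kielty \cite[Theorem 1.4]{AK} bounded $\Lambda_2$ when the two endpoints carry different parameters. Their bound also extends to all $n$. Write $\Lambda_n(V,(\alpha,\beta))$ for the gap when the condition at the right endpoint of \eqref{eq:Prob} is changed to $u'(L)=-\beta u(L)$.

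\begin{cor}
\label{cor:Asym}
If $V$ is convex, $n\geq2$, and $\alpha,\beta\in[0,\infty]$ then
\[\Lambda_n(V,(\alpha,\beta))\geq\Lambda_n(0,\min\{\alpha,\beta\}).\]
\end{cor}

The Dirichlet bound does not depend on the linearity of the equation. For $1<p<\infty$ let $\lambda_{n,p}(V)$ be the $n$th eigenvalue of
\begin{equation}
\label{eq:pProb}
-(|u'|^{p-2}u')'+V|u|^{p-2}u=\lambda|u|^{p-2}u \quad\text{on }(0,L),\qquad u(0)=u(L)=0.
\end{equation}
For the zero potential, $\lambda_{n,p}(0)=c_p\,n^p/L^p$, where $c_p=(p-1)\big(2\pi/(p\sin(\pi/p))\big)^p$. The case $n=2$ of the next theorem was proved recently by Chen and Hauer \cite{CH}.

\begin{theorem}
\label{thm:p}
If $1<p<\infty$, $n\geq2$, and $V$ is convex then
\[\lambda_{n,p}(V)-\lambda_{1,p}(V)\geq (n^p-1)\,\frac{c_p}{L^p},\]
and equality holds only for constant $V$.
\end{theorem}

We deduce Theorem \ref{thm:p} from an inequality that involves first eigenvalues only.

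\begin{defi}
For an interval $J\subset(0,L)$, let $\mu(J,V)$ be the first Dirichlet eigenvalue of the differential equation in \eqref{eq:pProb} on $J$. The \emph{total shift} of $V$ on $J$ is
\[\Phi(J,V)=|J|\,\big(\mu(J,V)-\mu(J,0)\big).\]
\end{defi}

\begin{theorem}
\label{thm:Sub}
Let $1<p<\infty$, and let an interior point divide $J$ into the intervals $J_1$ and $J_2$. If $V$ is convex then
\[\Phi(J,V)\leq\Phi(J_1,V)+\Phi(J_2,V),\]
and equality holds only when $V$ is constant on $J$.
\end{theorem}

Finally, we return to the linear problem and ask whether $\lambda_1$ can be replaced by a higher eigenvalue. It can, but only at the price of a constant factor.

\begin{theorem}
\label{thm:Other}
Let $\alpha=\infty$ and $n>m\geq1$. If $V$ is convex then
\[\lambda_n-\lambda_m\geq\frac13\,(n^2-m^2)\frac{\pi^2}{L^2}.\]
If $m\geq2$ and $V(x)=ax$ with $a\neq0$ small, then $\lambda_n-\lambda_m<(n^2-m^2)\pi^2/L^2$.
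\end{theorem}

Our starting point is the method used for the fundamental gap by Lavine \cite{Lav}, Horv\'ath \cite{Hor}, and Ashbaugh and Kielty \cite{AK}. One takes a minimizing potential in a compact class and deforms it. The gap changes at the rate $\int \dot V(u_2^2-u_1^2)\,dx$, and because $u_2^2-u_1^2$ changes sign at most twice, a convex minimizer must be affine. For larger $n$ this sign pattern is lost. Even for $V=0$ and $\alpha=\infty$, the difference $u_n^2-u_1^2$ is a multiple of $\sin((n+1)\pi x/L)\sin((n-1)\pi x/L)$.

We recover the pattern in two ways. For Theorem \ref{thm:Main}, we show that at a minimizer the oscillations of $u_n^2-u_1^2$ can be cancelled exactly. What remains is a function whose second derivative changes sign at most twice (Lemma \ref{lem:K}). For Theorem \ref{thm:Sub}, we apply the method to an arbitrary cut point in place of the node of $u_2$. The resulting inequality can then be iterated.

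\section{\textbf{Literature}}

The problem of bounding the fundamental gap below in terms of the diameter goes back to van den Berg \cite{vdB}. Andrews and Clutterbuck \cite{AC} solved it for convex potentials on convex domains with Dirichlet conditions. In one dimension, sharp results for single-well potentials include those of Ashbaugh and Benguria \cite{AB}, Horv\'ath \cite{Hor}, and Ashbaugh and Kielty \cite{AK}. Convex potentials have also been studied on path graphs by Jarret and Jordan \cite{JJ} and on metric trees by Ahrami, El Allali, Harrell, and Kennedy \cite{AEHK}. For the $p$-Laplacian, Andrews, Clutterbuck, and Hauer \cite[Theorem 1.2]{ACH} reduced the convex problem to affine potentials, and Chen and Hauer \cite{CH} settled the affine Dirichlet case. The gap bounds in all these papers concern the two lowest eigenvalues.

For higher eigenvalues, sharp results are known for ratios. Ashbaugh and Benguria \cite{AB2} proved that $\lambda_n/\lambda_1\leq n^2$ for nonnegative potentials with Dirichlet conditions. Horv\'ath and Kiss \cite{HK} obtained $\lambda_n/\lambda_m\leq n^2/m^2$ for nonnegative single-well potentials. Kirsch and Simon \cite{KS} gave lower bounds on consecutive gaps for general potentials, which depend on the size of the potential and may be exponentially small. Smits \cite[\S4]{Smits} observed that for $V=0$ all the gaps increase with $\alpha>0$. We know of no earlier sharp lower bound on $\Lambda_n$ over convex potentials for any $n\geq3$.

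\section{\textbf{Open problems and questions}}

\subsection*{The best constant for the other gaps:} We do not expect the factor $1/3$ in Theorem \ref{thm:Other} to be optimal. Take $V(x)=ax$ with $n$ large and $aL$ close to $\lambda_n$. The Bohr--Sommerfeld rule predicts a level spacing of about $\frac32n\pi^2/L^2$, against $2n\pi^2/L^2$ for the zero potential. This heuristic suggests the following statement.

\begin{conj}
If $\alpha=\infty$ and $V$ is convex then $\lambda_n-\lambda_m>\frac34(n^2-m^2)\pi^2/L^2$ for all $n>m\geq1$.
\end{conj}

\subsection*{The Robin $p$-Laplacian:} Our proof of Theorem \ref{thm:Main} uses a differential equation for $u^2$ that is special to $p=2$. Our proof of Theorem \ref{thm:p} uses the scale invariance of Dirichlet conditions.

\begin{op}
Decide whether constants minimize $\lambda_{n,p}-\lambda_{1,p}$ among convex potentials when $p\neq2$ and the Robin parameter lies in $[0,\infty)$.
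\end{op}

\subsection*{Higher dimensions:} On a disk of diameter $D$ the Dirichlet eigenvalues satisfy $\lambda_3-\lambda_1\approx35.6/D^2<8\pi^2/D^2$. So Theorem \ref{thm:Main} cannot extend to all convex domains. It may still extend to thin ones.

\begin{op}
Given $n\geq3$, decide whether $\lambda_n-\lambda_1\geq(n^2-1)\pi^2/D^2$ for the Dirichlet Laplacian on every planar convex domain whose width is sufficiently small compared with its diameter $D$.
\end{op}

\section{\textbf{Preliminary lemmas}}

Let $u_j\in C^2[0,L]$ be the eigenfunction of \eqref{eq:Prob} for $\lambda_j$, with $\int_0^Lu_j^2\,dx=1$ and $u_j>0$ just to the right of $0$. By Sturm's theorem $u_j$ has exactly $j-1$ zeros in $(0,L)$, and they are simple. We fix $n\geq2$ and put
\[f=u_n^2-u_1^2.\]
This function vanishes identically on no interval. Otherwise $u_n=\pm u_1$ on some interval, and the equation would give $\lambda_n=\lambda_1$.

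For $0<M<\infty$ let $\C_M$ be the set of convex functions on $[0,L]$ with Lipschitz constant at most $M$. Let $\C_\infty$ be the set of all continuous convex functions on $[0,L]$. These classes are convex, and each element of $\C_\infty$ is a uniform limit of elements of $\bigcup_{M<\infty}\C_M$.

The first two lemmas are the analogues for $\Lambda_n$ of \cite[Lemmas 4.1--4.3]{AK}.

\begin{lemma}
\label{lem:Var}
The gap $\Lambda_n(\cdot,\alpha)$ is continuous in the uniform norm, and it has a minimizer in $\C_M$ for each finite $M$. For all continuous $V$ and $W$,
\begin{equation}
\label{eq:FH}
\frac{d}{dt}\bigg|_{t=0}\Lambda_n(V+tW,\alpha)=\int_0^LWf\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The min-max principle gives $|\lambda_j(V,\alpha)-\lambda_j(W,\alpha)|\leq\|V-W\|_\infty$. Adding a constant to $V$ does not change the gap, and $\{V\in\C_M:V(0)=0\}$ is compact by the Arzel\`a--Ascoli theorem, so a minimizer exists. A simple eigenvalue $\lambda_j(V+tW,\alpha)$ is analytic in $t$, with derivative $\int Wu_j^2\,dx$ at $t=0$ \cite[Chapter VII]{Kato}. This gives \eqref{eq:FH}.
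\end{proof}

\begin{lemma}
\label{lem:Cross}
Let $x_1$ be the first zero of $u_n$ in $(0,L)$. There is a $\xi\in[0,x_1)$ such that $f>0$ on $(0,\xi)$ and $f<0$ on $(\xi,x_1]$.
\end{lemma}

\begin{proof}
The Wronskian of $u_1$ and $u_n$ vanishes at $0$, so
\begin{equation}
\label{eq:Wr}
(u_n'u_1-u_nu_1')(x)=-\Lambda_n\int_0^xu_1u_n\,dt<0,\quad\text{for }0<x\leq x_1.
\end{equation}
Hence $u_n/u_1$ decreases strictly to $0$ on $(0,x_1]$, and it passes through the value $1$ at most once.
\end{proof}

\begin{lemma}
\label{lem:Shape}
Let $\alpha\in[0,\infty]$.

(i) If $V$ is convex, there is an $x_0\in[0,L]$ with $V(x_0)\leq\lambda_1$ such that $u_1$ is nondecreasing on $[0,x_0]$ and nonincreasing on $[x_0,L]$.

(ii) If $V$ is nondecreasing then $u_1(x)\geq u_1(L-x)$ for $0\leq x\leq L/2$.
\end{lemma}

\begin{proof}
(i) Since $\alpha\geq0$ we have $\lambda_1\geq\min V$, and so $\{V\leq\lambda_1\}$ is a nonempty interval $[a,b]$. From $u_1''=(V-\lambda_1)u_1$ we see that $u_1'$ increases on $[0,a]$, does not increase on $[a,b]$, and increases on $[b,L]$. The boundary conditions give $u_1'(0)\geq0\geq u_1'(L)$. Thus $u_1'\geq0$ on $[0,a]$ and $u_1'\leq0$ on $[b,L]$, and we may take for $x_0$ a zero of $u_1'$ in $[a,b]$.

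(ii) Let $v(x)=u_1(L-x)$. The function $u_1'v-u_1v'$ vanishes at $0$, and its derivative $(V(x)-V(L-x))u_1v$ is nonpositive on $[0,L/2]$. So $u_1/v$ is nonincreasing on $(0,L/2]$, and it equals $1$ at $L/2$.
\end{proof}

The next estimate will keep the slope of a minimizer bounded. Only the existence of a universal constant matters. Estimates of this type for Dirichlet conditions appear in the work of Jerison \cite{Jer}.

\begin{lemma}
\label{lem:Coer}
If $V$ is convex and $\alpha\in[0,\infty]$ then $\lambda_1-\min V\leq10^4\Lambda_2$.
\end{lemma}

\begin{proof}
Assume that $\min V=0$ and that $\lambda=\lambda_1$ is positive. Let $x_0$ be as in Lemma \ref{lem:Shape}, and let $x_1$ be the zero of $u_2$ in $(0,L)$. After reflecting the interval if necessary, we have $x_1\leq x_0$. The function $z=u_1'/u_1$ is nonnegative on $(0,x_0)$ and satisfies $z'=V-\lambda-z^2$.

We first claim that
\begin{equation}
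\label{eq:Z}
|Z|\leq19\lambda^{-1/2},\quad\text{where } Z=\{x\in(0,x_0):2z(x)<\sqrt\lambda\}.
\end{equation}
Let $d$ be the length of the interval $\{V\leq\lambda/2\}$. A sine trial function supported there gives $\lambda\leq\lambda/2+\pi^2/d^2$. The homothety of ratio $1/4$ about a zero of $V$ maps the interval $[a,b]=\{V\leq2\lambda\}$ into $\{V\leq\lambda/2\}$, by convexity. Hence
\[b-a\leq4d\leq4\sqrt2\,\pi\lambda^{-1/2}<18\lambda^{-1/2}.\]
Also $x_0\in[a,b]$. On $(0,a)$ we have $z'\geq3\lambda/4$ wherever $2z\leq\sqrt\lambda$. So $Z\cap(0,a)$ is empty or an interval with left endpoint $0$, and its length is at most $\frac23\lambda^{-1/2}$. This proves \eqref{eq:Z}.

Now put $\kappa=\sqrt{\Lambda_2}$ and $r=z-u_2'/u_2$ on $(0,x_1)$. Formula \eqref{eq:Wr} with $n=2$ shows that $r\to0$ as $x\to0$ and $r\to\infty$ as $x\to x_1$. Thus there is an interval $[s_1,s_2]\subset(0,x_1)$ on which $\kappa\leq r\leq2\kappa$, with $r(s_1)=\kappa$ and $r(s_2)=2\kappa$. On this interval
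\[r'=\kappa^2+r^2-2zr\leq\kappa(5\kappa-2z),\]
and so $1\leq\int_{s_1}^{s_2}(5\kappa-2z)\,dx$. If $5\kappa\leq\sqrt\lambda$ then the integrand is nonpositive outside $Z$, which gives $1\leq5\kappa|Z|\leq95\kappa\lambda^{-1/2}$. In all cases, therefore, $\sqrt\lambda\leq95\kappa$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\textbf{Convex potentials --- proof of Theorem \ref{thm:Main}}}

Fix $\alpha\in[0,\infty]$, and let
\[M_0=\big((10^4+1)\,\Lambda_n(0,\alpha)\big)^{3/2}.\]
In the following three lemmas, $V$ is a minimizer of $\Lambda_n(\cdot,\alpha)$ over $\C_M$ for some $M\in(M_0,\infty]$. We write $\Lambda=\Lambda_n(V,\alpha)$, and $V'$ denotes the right derivative of $V$. The first lemma applies the usual crossing argument on the two outer nodal intervals, where it is still available.

\begin{lemma}
\label{lem:Ends}
The potential $V$ is affine on the first and last nodal intervals of $u_n$, and $V\in\C_{M_0}$.
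\end{lemma}

\begin{proof}
Take $\xi$ and $x_1$ from Lemma \ref{lem:Cross}. Define $\widetilde V$ on $[0,x_1]$ to be the affine function that agrees with $V$ at $\xi$ and $x_1$, and let $\widetilde V=V$ on $[x_1,L]$. Then $\widetilde V\in\C_M$. By convexity, $\widetilde V\leq V$ on $[0,\xi]$ and $\widetilde V\geq V$ on $[\xi,x_1]$, so that $(\widetilde V-V)f\leq0$ everywhere. But minimality and \eqref{eq:FH} give $\int(\widetilde V-V)f\,dx\geq0$. Hence $V=\widetilde V$.

Assume that $\min V=0$, and suppose the slope of $V$ on $[0,x_1]$ is $-s<0$. Then $V(x)\geq s(x_1-x)$ there. Multiply the equation for $u_n$ by $u_n$ and integrate over $(0,x_1)$. Using $u_n(0)u_n'(0)\geq0$, and Hardy's inequality at the zero $x_1$, we find
\begin{align*}
\lambda_n\int_0^{x_1}u_n^2\,dx
&\geq\int_0^{x_1}\Big(\frac{1}{4(x_1-x)^2}+s(x_1-x)\Big)u_n^2\,dx\\
&\geq3\Big(\frac{s^2}{16}\Big)^{1/3}\int_0^{x_1}u_n^2\,dx.
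\end{align*}
Thus $s\leq\lambda_n^{3/2}$. By Lemma \ref{lem:Coer} and minimality,
\[\lambda_n=\Lambda+\lambda_1\leq(10^4+1)\Lambda\leq(10^4+1)\Lambda_n(0,\alpha).\]
So the slope of $V$ on the first nodal interval is at least $-M_0$. By reflection, $V$ is affine on the last nodal interval with slope at most $M_0$. Since $V'$ is nondecreasing, $|V'|\leq M_0$.
\end{proof}

The Lipschitz constraint is therefore inactive. We record the resulting first-order conditions in terms of
\[G(x)=\int_0^L(x-t)_+f(t)\,dt,\qquad\text{which satisfies } G''=f.\]

\begin{lemma}
\label{lem:EL}
We have $G\geq0$ on $[0,L]$. Both $G$ and $G'$ vanish at $0$, at $L$, and on the support of the measure $dV'$ in $(0,L)$. Moreover, $f(0)\geq0$ and $f(L)\geq0$.
\end{lemma}

\begin{proof}
Since $M>M_0$, we have $V+tW\in\C_M$ whenever $W$ is convex and Lipschitz and $t>0$ is small. So $\int Wf\,dx\geq0$ for each such $W$, by \eqref{eq:FH}. The choices $W=\pm1$ and $W=\pm x$ show that $G$ and $G'$ vanish at $L$, as they clearly do at $0$. The choice $W(t)=(x-t)_+$ shows that $G(x)\geq0$. It follows that $f=G''$ is nonnegative at the endpoints.

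The potentials $(1-t)V$, $0\leq t\leq1$, also belong to $\C_M$. Hence, integrating by parts twice,
\[0\geq\int_0^LVf\,dx=\int_{(0,L)}G\,dV'.\]
As $G\geq0$ and $dV'\geq0$, we conclude that $G=0$ on the support of $dV'$. An interior zero of $G$ is a minimum, so $G'$ vanishes there too.
\end{proof}

Now set $q=\lambda_n-V$, and introduce the energies
\[E_j=(u_j')^2+(\lambda_j-V)u_j^2\]
and the function
\[K(x)=f(x)+4q(x)G(x)+10\int_0^xV'G\,dt.\]
The equation for $K''$ below comes from the differential equation for $u^2$ that underlies Lavine's identities \cite[Lemma 3.3]{Lav}. The point is that $u_n$ does not appear on its right side.

\begin{lemma}
\label{lem:K}
The function $K$ belongs to $C^2[0,L]$ and has the following properties.

(i) There is a constant $B$ such that $E_n-E_1=B$ at both endpoints, and
\[K''=2B-4\Lambda u_1^2.\]

(ii) We have $K'(0)=f'(0)\geq0$ and $K'(L)=f'(L)\leq0$.

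(iii) There are no points $s<t$ in $(0,L)$ with $K'(s)<0<K'(t)$.

(iv) If $0\leq a<b\leq L$ and $G(a)=G(b)=0$ then
\[\int_a^bK'G\,dx=8\int_a^bV'G^2\,dx.\]
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:EL}, the measures $G\,dV'$ and $G'\,dV'$ are zero. The product rule then shows that $V'G$ and $V'G'$ are Lipschitz functions, with
\begin{equation}
\label{eq:Prod}
(V'G)'=V'G'\quad\text{and}\quad(V'G')'=V'f\quad\text{a.e.}
\end{equation}
Both tend to zero at the endpoints, because $V'$ is bounded. The eigenvalue equation gives
\[E_j'=-V'u_j^2\quad\text{a.e.}\qquad\text{and}\qquad(u_j^2)''=2E_j-4(\lambda_j-V)u_j^2.\]
The first of these relations and \eqref{eq:Prod} show that $E_n-E_1=B-V'G'$ for a constant $B$. The second then gives
\[f''=2B-2V'G'-4qf-4\Lambda u_1^2.\]
Differentiating the definition of $K$, we obtain
\begin{equation}
\label{eq:K1}
K'=f'+4qG'+6V'G.
\end{equation}
Differentiating again with the help of \eqref{eq:Prod}, we obtain
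\[K''=f''+4qf+2V'G'=2B-4\Lambda u_1^2.\]
The right side is continuous, so $K\in C^2[0,L]$.

(ii) By \eqref{eq:K1}, $K'=f'$ at the endpoints. If $\alpha=\infty$ then $f'(0)=f'(L)=0$. If $\alpha$ is finite then $f'(0)=2\alpha f(0)\geq0$ and $f'(L)=-2\alpha f(L)\leq0$.

(iii) Suppose such points exist. By (ii) and the mean value theorem, $K''$ is negative somewhere in $(0,s)$, positive somewhere in $(s,t)$, and negative somewhere in $(t,L)$. By (i), the value of $u_1$ at the middle one of these three points is smaller than its values at the other two. This contradicts Lemma \ref{lem:Shape}(i).

(iv) Multiply \eqref{eq:K1} by $G$. Since $f'=G'''$ and $q'=-V'$, we have
\[K'G=\Big(GG''-\tfrac12(G')^2+2qG^2\Big)'+8V'G^2\quad\text{a.e.}\]
The expression in parentheses vanishes at $a$ and $b$, since $G'$ vanishes at each zero of $G$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:Main}}
Let $\alpha\in[0,\infty]$, and let $V$ be a minimizer as above. We show that $V$ is constant by ruling out the two other possibilities. Note that $G$ vanishes identically on no interval, since the same is true of $f$.

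\bigskip

\noindent\textbf{Case 1: ($V$ is not monotone):} The leftmost minimum point $x_*$ of $V$ lies in $(0,L)$. We have $V'<0$ on $(0,x_*)$ and $V'\geq0$ on $[x_*,L)$, with $V'>0$ near $L$. In particular, $x_*$ belongs to the support of $dV'$, and so $G(x_*)=0$. Lemma \ref{lem:K}(iv) gives
\[\int_0^{x_*}K'G\,dx=8\int_0^{x_*}V'G^2\,dx<0
\quad\text{and}\quad
\int_{x_*}^LK'G\,dx=8\int_{x_*}^LV'G^2\,dx>0.\]
As $G\geq0$, the function $K'$ is negative somewhere in $(0,x_*)$ and positive somewhere in $(x_*,L)$. This contradicts Lemma \ref{lem:K}(iii).

\bigskip

\noindent\textbf{Case 2: ($V$ is monotone and not constant):} Here we adapt the comparison of boundary values that Andrews, Clutterbuck, and Hauer \cite[\S6]{ACH} used for affine potentials. By reflection we may assume that $V$ is nondecreasing. Then
\[A=\int_0^LV'G\,dx>0\qquad\text{and}\qquad X=\int_0^L(x-L/2)u_1^2\,dx\leq0,\]
where the second inequality comes from Lemma \ref{lem:Shape}(ii). Integration by parts gives
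\[K(L)-K(0)=\frac L2\big(K'(0)+K'(L)\big)-\int_0^L(x-L/2)K''\,dx.\]
By the definition of $K$ and parts (i) and (ii) of Lemma \ref{lem:K}, this says that
\begin{equation}
\label{eq:Moment}
f(L)-f(0)+10A=\frac L2\big(f'(0)+f'(L)\big)+4\Lambda X.
\end{equation}
If $\alpha=\infty$ then $f$ and $f'$ vanish at the endpoints. So $10A=4\Lambda X$, which is impossible.

If $\alpha$ is finite then \eqref{eq:Moment} becomes
\[(1+\alpha L)\big(f(L)-f(0)\big)=4\Lambda X-10A<0,\]
and hence $f(0)>f(L)\geq0$. Since $E_n-E_1$ takes the same value at the two endpoints,
\[\big(\alpha^2+q(0)\big)f(0)+\Lambda u_1(0)^2=\big(\alpha^2+q(L)\big)f(L)+\Lambda u_1(L)^2.\]
However, $q(0)=\lambda_n-\min V>0$, $q(0)\geq q(L)$, and $u_1(0)\geq u_1(L)$. The left side is therefore strictly larger than the right side, a contradiction.

\bigskip

Thus every minimizer over $\C_M$ is constant when $M_0<M\leq\infty$. For finite $M$ a minimizer exists by Lemma \ref{lem:Var}, so $\Lambda_n(V,\alpha)\geq\Lambda_n(0,\alpha)$ on $\C_M$. By uniform approximation the inequality holds on $\C_\infty$. A potential that gives equality is a minimizer over $\C_\infty$, and so it is constant. Conversely, constants clearly give equality.

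\bigskip

It remains to treat $\alpha<0$ and $n\geq3$. Let $u_j$ now be the eigenfunctions for the zero potential, and put $F_j(x)=\int_0^xu_j^2\,dt$. Each $u_j^2$ is symmetric about $L/2$, so $F_j(L/2)=1/2$. The ground state is a multiple of $\cosh(\sqrt{-\lambda_1}\,(x-L/2))$. Hence $F_1$ is strictly concave on $[0,L/2]$, and $F_1(x)>x/L$ on $(0,L/2)$.

Since $u_n$ has at least two zeros, $\lambda_n=k^2>0$ and $u_n$ is a sinusoid, of amplitude $c$ say. It has a critical point between two of its zeros. By symmetry it has one at some $\xi\in(0,L/2]$, and $u_n(\xi)^2=c^2$. Integrating the relation $u_n^2=c^2/2-(u_n^2)''/4k^2$ from $x$ to $L/2$ gives
\[F_n(x)=\frac12-\frac{c^2}{2}\Big(\frac L2-x\Big)-\frac{(u_n^2)'(x)}{4k^2}.\]
At $x=0$ we have $F_n=0$ and $(u_n^2)'=2\alpha u_n^2<0$, so $c^2/2>1/L$. Therefore $F_n(x)\leq x/L-(u_n^2)'(x)/4k^2$ on $[0,L/2]$, and
\[\int_0^\xi F_n\,dx\leq\frac{\xi^2}{2L}-\frac{c^2-u_n(0)^2}{4k^2}\leq\frac{\xi^2}{2L}<\int_0^\xi F_1\,dx.\]
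For the convex function $W(x)=(\xi-x)_+$ we conclude from \eqref{eq:FH} that
\[\frac{d}{dt}\bigg|_{t=0}\Lambda_n(tW,\alpha)=\int_0^\xi(F_n-F_1)\,dx<0.\]
So $\Lambda_n(tW,\alpha)<\Lambda_n(0,\alpha)$ for small $t>0$. \qed

\subsection*{Proof of Corollary \ref{cor:Asym}}
By reflection and Theorem \ref{thm:Main} we may assume that $\alpha<\beta$. Suppose first that $\beta$ is finite. The functions $W_\varepsilon(x)=2(\beta-\alpha)\varepsilon^{-2}(x-L+\varepsilon)_+$ are convex, and
\[\bigg|\int_0^LW_\varepsilon v^2\,dx-(\beta-\alpha)v(L)^2\bigg|\leq C\sqrt\varepsilon\,\|v\|_{H^1}^2,\quad\text{for } v\in H^1(0,L).\]
The min-max principle shows that $\Lambda_n(V+W_\varepsilon,\alpha)\to\Lambda_n(V,(\alpha,\beta))$ as $\varepsilon\to0$, and the claim follows from Theorem \ref{thm:Main}. Letting $\beta\to\infty$ gives the remaining case. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

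\section{\textbf{The $p$-Laplacian --- proofs of Theorems \ref{thm:p} and \ref{thm:Sub}}}

We use the following facts from Sturm--Liouville theory for the $p$-Laplacian \cite{BD}. For a continuous potential on a bounded interval $J$, the Dirichlet eigenvalues are simple and form an increasing sequence. The $n$th eigenfunction has exactly $n-1$ interior zeros. Each eigenfunction $u$ has $u$ and $|u'|^{p-2}u'$ in $C^1(\overline J)$, and $u'\neq0$ at its zeros in $\overline J$. Finally,
\[\mu(J,V)=\min\Big\{\int_J\big(|v'|^p+V|v|^p\big)\,dx~:~v\in W_0^{1,p}(J),~\int_J|v|^p\,dx=1\Big\},\]
and the minimizers are $\pm\phi$, where $\phi$ is the positive normalized first eigenfunction. In particular, $\mu(J,0)=c_p|J|^{-p}$.

Let $W$ be continuous, and let $\phi_{(t)}$ be the positive minimizer for $V+tW$. For $t>0$ the variational principle gives
\[\int_JW\phi_{(t)}^p\,dx\leq\frac{\mu(J,V+tW)-\mu(J,V)}{t}\leq\int_JW\phi^p\,dx.\]
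As $t\to0$ the functions $\phi_{(t)}$ are bounded in $W^{1,p}(J)$, and each weak limit point is a nonnegative minimizer for $V$. So $\phi_{(t)}\to\phi$ uniformly, and
\begin{equation}
\label{eq:pFH}
\frac{d}{dt}\bigg|_{t=0^+}\mu(J,V+tW)=\int_JW\phi^p\,dx.
\end{equation}

Write $J=(a,b)$, $J_1=(a,c)$, and $J_2=(c,b)$. Let $\phi,\phi_1,\phi_2$ be the positive normalized first eigenfunctions on these intervals, all for the same potential $V$. Extend $\phi_1$ and $\phi_2$ by zero to $J$, and put
\[g=|J_1|\phi_1^p+|J_2|\phi_2^p-|J|\phi^p.\]
This function has the sign pattern of $u_2^2-u_1^2$, wherever the cut point $c$ lies.

\begin{lemma}
\label{lem:pCross}
There are points $a\leq x_-<c<x_+\leq b$ such that $g<0$ on $(x_-,x_+)$ and $g>0$ on $(a,x_-)\cup(x_+,b)$.
\end{lemma}

\begin{proof}
It suffices to show that $\phi_1/\phi$ is strictly decreasing on $J_1$. This ratio vanishes at $c$, and the reflected argument applies to $\phi_2/\phi$.

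Let $\eta=\phi'/\phi$ and $z=|\eta|^{p-2}\eta$, so that $z'=V-\mu(J,V)-(p-1)|\eta|^p$. Define $\eta_1$ and $z_1$ in the same way from $\phi_1$. As in Picone's identity, the function $R=\phi^p(z-z_1)$ satisfies
\[R'=\phi^p\Big(\mu(J_1,V)-\mu(J,V)+|\eta|^p-p\,\eta z_1+(p-1)|\eta_1|^p\Big)\quad\text{on }J_1.\]
The last three terms have a nonnegative sum, by Young's inequality. Also $\mu(J_1,V)>\mu(J,V)$, because $\phi_1$ is a trial function on $J$ different from $\pm\phi$. Thus $R'>0$. Since $\phi$ and $\phi_1$ both vanish to exactly first order at $a$, we have $R\to0$ there. Hence $R>0$, which means that $\eta>\eta_1$ on $J_1$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:Sub}}
Let
\[D(V)=\Phi(J_1,V)+\Phi(J_2,V)-\Phi(J,V),\]
and take the classes $\C_M$ on $\overline J$. The functional $D$ is uniformly continuous in $V$ and does not change when a constant is added to $V$. So it has a minimizer in $\C_M$ for each finite $M$.

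Suppose $V$ minimizes $D$ over $\C_M$, where $M\leq\infty$. Let $\widetilde V\in\C_M$ be the affine function that agrees with $V$ at the points $x_\pm$ of Lemma \ref{lem:pCross}. Convexity gives $(\widetilde V-V)g\leq0$, while minimality and \eqref{eq:pFH} give $\int_J(\widetilde V-V)g\,dx\geq0$. Hence $V$ is affine.

Next we show that $D(V)>0$ when $V$ is affine with slope $s\neq0$. Following Chen and Hauer \cite{CH}, consider the first Dirichlet eigenvalue $\nu(\sigma)$ on $(-1/2,1/2)$ for the potential $\sigma x$. It is even in $\sigma$ by reflection, and concave because it is a minimum of affine functions. For $\sigma\neq0$, the even ground state of the zero potential is a trial function with quotient $\nu(0)$, and it is not an eigenfunction. So $\nu(\sigma)<\nu(0)$. It follows that
\[h(\sigma)=\frac{\nu(0)-\nu(\sigma)}{\sigma}\]
is positive and nondecreasing for $\sigma>0$.

On an interval $I$ of length $\ell$ and midpoint $x_I$, scaling gives $\mu(I,V)=V(x_I)+\ell^{-p}\nu(s\ell^{p+1})$. Therefore
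\[\Phi(I,V)=\int_IV\,dx-\ell\,\delta(\ell),\quad\text{where }\delta(\ell)=|s|\,\ell\,h(|s|\ell^{p+1}).\]
The function $\delta$ is strictly increasing, and so
\[D(V)=|J_1|\big(\delta(|J|)-\delta(|J_1|)\big)+|J_2|\big(\delta(|J|)-\delta(|J_2|)\big)>0.\]

Since $D$ vanishes on constants, every minimizer is constant. Thus $D\geq0$ on $\C_M$ for finite $M$, and on $\C_\infty$ by approximation. If $D(V)=0$ then $V$ is a minimizer over $\C_\infty$, so $V$ is constant. \qed

\subsection*{Proof of Theorem \ref{thm:p}}
Let $J_1,\dots,J_n$ be the nodal intervals of the $n$th eigenfunction, in order. The eigenfunction has one sign on each of them, so $\mu(J_i,V)=\lambda_{n,p}(V)$ for every $i$. Joining the intervals one at a time and using Theorem \ref{thm:Sub}, we get $\Phi((0,L),V)\leq\sum_i\Phi(J_i,V)$. That is,
\[L\lambda_{1,p}(V)-c_pL^{1-p}\leq L\lambda_{n,p}(V)-c_p\sum_{i=1}^n|J_i|^{1-p}.\]
Jensen's inequality gives $\sum_i|J_i|^{1-p}\geq n^pL^{1-p}$, and the stated bound follows. If $V$ is not constant, then the inequality is strict when the last interval is joined. \qed

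%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\textbf{Other gaps --- proof of Theorem \ref{thm:Other}}}

In this section $\alpha=\infty$. Suppose that $q$ is Lipschitz and $u''+qu=0$, and let $E=(u')^2+qu^2$. For each polynomial $P$ of degree at most two, direct differentiation gives the identity used by Lavine \cite[Lemma 3.3]{Lav}:
\begin{equation}
\label{eq:Virial}
\big(PE-P'uu'+\tfrac12P''u^2\big)'=(2P'q+Pq')u^2\quad\text{a.e.}
\end{equation}

To prove the lower bound we may assume, by approximation, that $V$ is Lipschitz. We may also assume that $\min V=V(x_*)=0$. For $k>0$ let $q=k^2-V$, and let $u$ be the solution with $u(0)=0$ and $u'(0)=1$. Define the Pr\"ufer angle $\theta(x,k)$ by
\[ku=\rho\sin\theta,\qquad u'=\rho\cos\theta,\qquad\theta(0,k)=0,\]
where $\rho>0$. Then $\rho^2=E$ at $x_*$. Differentiating the equation in $k$ shows that $(u'\partial_ku-u\,\partial_ku')'=2ku^2$, and hence
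\begin{equation}
\label{eq:Pruf}
E(x_*)\,\partial_k\theta(x_*,k)=(uu')(x_*)+2k^2\int_0^{x_*}u^2\,dx.
\end{equation}

Take $P=x+2x_*$ in \eqref{eq:Virial}. On $(0,x_*)$ we have $q'\geq0$ and $P\geq2(x_*-x)$. Since $q$ is concave,
\[2q+Pq'\geq2\big(q+(x_*-x)q'\big)\geq2q(x_*)=2k^2.\]
Integrating \eqref{eq:Virial} over $(0,x_*)$ and using $E(0)=1$, we find
\[2k^2\int_0^{x_*}u^2\,dx\leq3x_*E(x_*)-(uu')(x_*).\]
Together with \eqref{eq:Pruf}, this gives $\partial_k\theta(x_*,k)\leq3x_*$. In the same way, the angle $\widetilde\theta$ for the reflected potential $V(L-x)$ satisfies $\partial_k\widetilde\theta(L-x_*,k)\leq3(L-x_*)$.

Let $k_j=\sqrt{\lambda_j}$. Since $u_j$ has $j-1$ interior zeros,
\[\theta(x_*,k_j)+\widetilde\theta(L-x_*,k_j)=j\pi.\]
Hence $k_n-k_m\geq(n-m)\pi/(3L)$. Also $k_n+k_m\geq(n+m)\pi/L$, because $V\geq0$. Multiplying these two inequalities proves the lower bound.

\bigskip

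For the second statement, let $y=x-L/2$ and $V=ay$, which differs from $ax$ by a constant. Integrating \eqref{eq:Virial} over $(0,L)$ with $P=L^2/4-y^2$ and $u=u_j$ gives
\[4\lambda_j\frac{d\lambda_j}{da}=4\lambda_j\int_0^Ly\,u_j^2\,dx=a\int_0^L\Big(5y^2-\frac{L^2}{4}\Big)u_j^2\,dx.\]
At $a=0$ we have $\int y^2u_j^2\,dx=L^2/12-L^2/(2j^2\pi^2)$. We thus recover the classical expansion
\[\lambda_j=\frac{j^2\pi^2}{L^2}+\frac{j^2\pi^2-15}{48\,j^4\pi^4}\,L^4a^2+o(a^2),\quad\text{as }a\to0.\]
The function $(t-15)/t^2$ is strictly decreasing for $t>30$, and $4\pi^2>30$. So the coefficient of $a^2$ is strictly decreasing in $j$ for $j\geq2$. It follows that $\lambda_n-\lambda_m<(n^2-m^2)\pi^2/L^2$ when $n>m\geq2$ and $a\neq0$ is small. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
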